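\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{aspt}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Ghat}{\widehat{\Gamma}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Sharp cost bounds and information barriers for random Kalman filters in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of large scale data assimilation is dominated by runs of the forecast model and its adjoint. The Kalman filter needs as many runs per cycle as there are state variables. Reduced and ensemble filters need fewer, but their guarantees rely on scale separation, low effective dimension or spatial locality. This paper determines how many runs are needed when no such structure is assumed. Let $d$ be the dimension, and let $\kappa^2$ bound the condition number of the posterior covariance of the signal trajectory. The first part constructs a filter whose error covariance is within a factor $1+\epsilon$ of the optimal one at all times. It uses $O(\kappa^2\log^2(\kappa/\epsilon))$ runs per cycle in any dimension. The second part proves a matching lower bound: for large $\kappa$ and $\epsilon\le\kappa^{-16}$, the least cost over all algorithms is $\min\{d,\kappa^2\log^2(1/\epsilon)\}$ up to absolute constants. The third part shows that a dimension free cost requires both the adjoint and access to past models. Every filter that runs only the current model, as ensemble filters do, can diverge exponentially with $(1-\delta)d$ runs per cycle. Every filter without the adjoint can have an error of size $\exp(cd/N)$ with $N$ runs per cycle. Both barriers occur on systems whose condition number does not depend on $d$.
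\end{abstract}

\section{Introduction}
Data assimilation combines a forecast model with partial and noisy observations. For linear models with Gaussian noise, the Kalman filter solves this problem exactly, even when the coefficients are random \cite{Bou93,LS01}. However, it propagates a $d\times d$ covariance matrix, which takes about $d$ model runs in each assimilation cycle. In weather prediction $d$ exceeds $10^6$, while only a few hundred runs are affordable.

One response is to reduce the covariance. Majda and Tong \cite{MT16} analyzed two filters from \cite{MH12} that update it only on a large scale subspace. They bounded the Mahalanobis error by a dimension free constant, and gave conditions under which the error is within a constant factor of the optimal one. They also pointed out that an information barrier separates these filters from the optimal filter; see \cite{BM14}. Later work has concentrated on ensemble Kalman filters. Time uniform guarantees are known when the ensemble size exceeds the dimension \cite{DNR26}, when it exceeds an effective dimension \cite{MT18,CSW26}, and when the system is spatially localized \cite{Ton18,CSW26}. For perfect models, Kalman recursions of deficient rank must span the unstable subspace \cite{BGA17}.

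A second response is variational. Weak constraint 4D-Var never forms a covariance, and over a long window it reproduces the Kalman filter \cite{FLK05}. In exchange it needs the adjoint model, and it reruns past models many times. The relative merits of the two approaches have long been debated \cite{KLM07}.

The results above concern particular algorithms. They do not say how much computation the filtering problem itself requires. Is a low effective dimension necessary for cheap and nearly optimal filtering? Could a better reduced filter, perhaps a nonlinear or a learned one, manage with far fewer members than there are unstable directions? Is the adjoint a convenience or a necessity?

This paper answers these questions for Kalman filters with random coefficients, when the forecast model is a black box. To our knowledge, it gives the first lower bounds on the number of model runs that hold for all filters. We outline the results in the rest of this section and prove them in the later ones.

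\subsection{Kalman filtering with a black box model}
Consider the signal-observation system
\begin{equation}\label{sys:random}
X_{n+1}=A_nX_n+B_n+\xi_{n+1},\qquad Y_{n+1}=H_nX_{n+1}+\zeta_{n+1}.
\end{equation}
Here $X_n\in\reals^d$, $X_0\sim\N(m_0,R_0)$, $\xi_{n+1}\sim\N(0,\Sigma_n)$ and $\zeta_{n+1}\sim\N(0,\sigma_n)$. The matrices $R_0,\Sigma_n,\sigma_n$ are positive definite, and $X_0$ and the standardized noises are independent. We call the coefficients \emph{exogenous} if they are independent of $X_0$ and the standardized noises. We also allow \emph{conditional Gaussian} systems, where the coefficients with index $n$ may in addition depend on $Y_1,\ldots,Y_n$. In both cases the optimal filter is $\N(m_n,R_n)$, where \cite{LS01}
\begin{equation}\label{sys:optimal}
\begin{gathered}
\hat m_{n+1}=A_nm_n+B_n,\quad \Rhat_{n+1}=A_nR_nA_n^T+\Sigma_n,\quad S_n=\sigma_n+H_n\Rhat_{n+1}H_n^T,\\
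K_{n+1}=\Rhat_{n+1}H_n^TS_n^{-1}=R_{n+1}H_n^T\sigma_n^{-1},\\
m_{n+1}=\hat m_{n+1}+K_{n+1}(Y_{n+1}-H_n\hat m_{n+1}),\quad R_{n+1}=\Rhat_{n+1}-K_{n+1}S_nK_{n+1}^T.
\end{gathered}
\end{equation}

A \emph{forward run} is a product $A_kx$, and an \emph{adjoint run} is a product $A_k^Tx$. A \emph{filter} is a measurable procedure that has access to the matrices $A_k$ only through runs. The other coefficients are given to it. In cycle $n$ it receives $Y_n$, makes adaptively chosen runs with $k<n$, and returns an estimate $\mu_n$. Its error is $e_n=X_n-\mu_n$. It may be nonlinear and randomized, and its memory and arithmetic are unlimited.

A filter has \emph{cost} $N\in\{1,2,\ldots\}$ if, for some constant $N_0$ and all $T$, it makes at most $NT+N_0$ runs in the first $T$ cycles. Thus it may save runs for later use. Cost $d$ is always enough, because $d$ forward runs reveal $A_{n-1}$.

\subsection{An intrinsic condition number}
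Write $\|x\|_C^2=x^TC^{-1}x$ for the Mahalanobis norm. The Hessian $\J_n$ of weak constraint 4D-Var is the block tridiagonal matrix defined on trajectories $x=(x_0,\ldots,x_n)$ by
\begin{equation}\label{eqn:hessian}
x^T\J_nx=\|x_0\|^2_{R_0}+\sum_{k=0}^{n-1}\Big(\|x_{k+1}-A_kx_k\|^2_{\Sigma_k}+\|H_kx_{k+1}\|^2_{\sigma_k}\Big).
\end{equation}
Its inverse $\Gamma_n$ is the covariance of $(X_0,\ldots,X_n)$ given the coefficients and $Y_1,\ldots,Y_n$. Let $\Ghat_n$ be the same covariance before $Y_n$ is assimilated. The last diagonal blocks of $\Gamma_n$ and $\Ghat_n$ are $R_n$ and $\Rhat_n$.

\begin{aspt}[Condition number]\label{aspt:kappa}
There are a known positive definite matrix $\Lambda$ and a known $\kappa\ge2$ such that, almost surely and for all $n$,
\[
\Lambda_n\preceq\Gamma_n\preceq\Ghat_n\preceq\kappa^2\Lambda_n,\qquad \Lambda_n=\operatorname{diag}(\Lambda,\ldots,\Lambda).
\]
\end{aspt}

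The matrix $\Lambda$ only fixes the units. Like the performance criteria of \cite{MT16}, this is a condition on the optimal filter. Proposition \ref{prop:kappa} shows that it holds, with $\kappa$ independent of $d$, if the coefficients are bounded, the system noise is nondegenerate, and $\|\Rhat_n\|$ is bounded. All $d$ directions may be unstable, and $A_n$ may be dense.

\subsection{The cost of nearly optimal filtering}
Call a filter \emph{$\epsilon$-optimal} if $\E|e_n|^2\le(1+\epsilon)\tr R_n$ for all $n\geq 1$, on every $d$-dimensional system with deterministic coefficients that satisfies Assumption \ref{aspt:kappa}. Let $N^*(d,\kappa,\epsilon)$ be the least cost of such a filter.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,\kappa_0>0$ such that, for every $d\ge1$:
\begin{enumerate}[a)]
\item $N^*(d,\kappa,\epsilon)\le\min\{d,\,C\kappa^2\log^2(\kappa/\epsilon)\}$ for all $\kappa\ge2$ and $0<\epsilon<1$;
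\item $N^*(d,\kappa,\epsilon)\ge c\min\{d,\,\kappa^2\log^2(1/\epsilon)\}$ for all $\kappa\ge\kappa_0$ and $0<\epsilon\le\kappa^{-16}$.
\end{enumerate}
\end{theorem}

In the range of part b), the two bounds agree up to a constant in all three parameters. The filter behind part a) also has a faithful covariance estimator, is exponentially stable, and applies to random coefficients; see Theorem \ref{thm:upper}. Its ingredients are classical. They are the link between Kalman filtering and 4D-Var \cite{FLK05} and the polynomial approximation of banded inverses \cite{DMS84}. Haber and Verhaegen \cite{HV13} used Chebyshev approximation in moving horizon estimation of sparse systems, and \cite{PWCH24} gives another matrix free Kalman filter.

Part b) is the harder half. One linear system with condition number $\kappa$ takes on the order of $\kappa\log(1/\epsilon)$ products with the matrix and its transpose. For randomized algorithms this was proved by Derezi\'nski, Epperly and Meyer \cite{DEM26}, following \cite{NY83,BHSW20}; see also \cite{Sha26}. Filtering costs the \emph{square} of this number. The filter remembers about $\kappa\log(1/\epsilon)$ past steps, and each new observation can force it to solve a new system at each of them. The difficulty is to show that the runs made in earlier cycles do not help. Bounds for a single solve do not give this, and we prove it in Lemma \ref{lem:resolvent}.

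\subsection{Information barriers}
Call a filter \emph{sequential} if in cycle $n$ it runs only $A_{n-1}$ and $A_{n-1}^T$. The Kalman filter, the reduced filters of \cite{MT16}, and the standard ensemble and particle filters are sequential. Call a filter \emph{adjoint free} if it makes only forward runs. The filter behind Theorem \ref{thm:main} is neither, and this cannot be avoided. Informally:

\begin{theorem}\label{thm:informal}
For every $\delta>0$ and all large $d$, there is a system whose condition number depends only on $\delta$, on which every sequential filter with at most $(1-\delta)d$ runs per cycle diverges exponentially.

There is also a system whose condition number is an absolute constant, on which every adjoint free filter of cost $N$ has a mean square error at least $c\exp(cd/N)$ times the optimal one at infinitely many times.
\end{theorem}

Theorems \ref{thm:sequential} and \ref{thm:adjoint} are the formal statements. The first makes precise, for all sequential algorithms, the rule that an ensemble must be as large as the unstable subspace. The second is a dynamical counterpart of the lower bounds for transpose free linear algebra in \cite{DEM26,HHT26}.

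\subsection{Preliminaries}
Section \ref{sec:upper} proves Theorem \ref{thm:main} a), and Section \ref{sec:lower} proves part b). Section \ref{sec:barrier} establishes the two barriers. Section \ref{sec:example} verifies Assumption \ref{aspt:kappa}, and treats intermittent coefficients, two-scale systems and stochastic turbulence. Two auxiliary lemmas are in the appendices.

We write $|x|$ for the Euclidean norm, $\|C\|$ for the spectral norm, and $x\otimes x=xx^T$. The relation $A\preceq B$ means that $B-A$ is positive semidefinite. The $\sigma$-field $\F^c$ is generated by all exogenous randomness in the coefficients, and $\F^o_n=\F^c\vee\sigma(Y_1,\ldots,Y_n)$. We identify $\C^D$ with $\reals^{2D}$, so that $W^*$ is the real transpose of $W$. A standard Gaussian vector has independent $\N(0,1)$ real coordinates. We will use Chebyshev's inequality in the form
\begin{equation}\label{eqn:chi}
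\Prob(\chi^2_\nu<\nu/2)\le 8/\nu.
\end{equation}

\section{Covariance fidelity at a dimension free cost}\label{sec:upper}
The Kalman gain needs only the product of $R_n$ with one vector. Since $R_n$ is a block of $\J_n^{-1}$, we approximate this product with a polynomial of $\J_n$. The statements of this section are invariant under the change of variables $x\mapsto\Lambda^{-1/2}x$, so we take $\Lambda=I$. The spectrum of $\J_n$ then lies in $[\kappa^{-2},1]$.

\subsection{The polynomial Kalman filter (PKF)}
Given $0<\epsilon<1$, let
\begin{equation}\label{eqn:param}
\eta=\frac{\sqrt\epsilon}{8\kappa^3},\qquad w=\Big\lceil\frac\kappa2\log\frac2\eta\Big\rceil=O(\kappa\log(\kappa/\epsilon)).
\end{equation}
Let $T_w$ be the Chebyshev polynomial, and define a polynomial $\phi$ of degree $w-1$ by
\[
1-x\phi(x)=T_w\Big(\frac{\kappa^2+1-2\kappa^2x}{\kappa^2-1}\Big)\Big/T_w\Big(\frac{\kappa^2+1}{\kappa^2-1}\Big).
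\]
The denominator is at least $\frac12(\frac{\kappa+1}{\kappa-1})^w\ge\frac12e^{2w/\kappa}$. Therefore
\begin{equation}\label{eqn:cheb}
|1-x\phi(x)|\le\eta,\qquad x\in[\kappa^{-2},1].
\end{equation}
PKF estimates $X_n$ by $\N(\mu_n,C_n)$, where $C_n$ is the last diagonal block of $\phi(\J_n)$, $\mu_0=m_0$, and
\begin{equation}\label{sys:PKF}
\hat\mu_{n+1}=A_n\mu_n+B_n,\qquad \mu_{n+1}=\hat\mu_{n+1}+C_{n+1}H_n^T\sigma_n^{-1}(Y_{n+1}-H_n\hat\mu_{n+1}).
\end{equation}
The matrix $C_n$ is never formed. To compute $C_nx$, apply $\phi(\J_n)$ to $(0,\ldots,0,x)$ by Horner's rule. The $j$-th product with $\J_n$ acts on a trajectory supported on the last $j$ times. By \eqref{eqn:hessian} it takes at most $j-1$ forward and $j$ adjoint runs. Including the forecast, a cycle takes at most $(w-1)^2+1\le w^2$ runs.

\begin{theorem}\label{thm:upper}
Under Assumption \ref{aspt:kappa}, PKF makes at most $w^2$ runs per cycle, and the following hold for all $n$.
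\begin{enumerate}[1)]
\item The covariance estimator satisfies $(1-\eta)R_n\preceq C_n\preceq(1+\eta)R_n$.
\item The Mahalanobis error satisfies $\E\|e_n\|^2_{R_n}\le(1+\epsilon)d$.
\item If the coefficients are exogenous, then $R_n\preceq\E_{\F^c}\,e_n\otimes e_n\preceq(1+\epsilon)R_n$.
\item Two copies of PKF with different initial means satisfy
\[
\|\mu_n-\mu_n'\|_{R_n}\le\big(1-\tfrac1{8\kappa^2}\big)^n\|\mu_0-\mu_0'\|_{R_0}.
\]
\end{enumerate}
\end{theorem}

Taking the trace in 3) proves Theorem \ref{thm:main} a).

\subsection{Dissipation of the distance to the optimal filter}
The Kalman update contracts the Mahalanobis norm, as was used in \cite{Bou93,MT16}. The next lemma shows that the contraction survives a small relative error in the covariance. Let $\psi_n=R_n^{-1/2}(\mu_n-m_n)$.

\begin{lem}\label{lem:step}
Suppose that $C_{n+1}$ is $\F^o_n$ measurable, that $(1-\eta)R_{n+1}\preceq C_{n+1}\preceq(1+\eta)R_{n+1}$, and that
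\begin{equation}\label{eqn:local}
\|\Sigma_n^{-1/2}A_n\|\le1,\qquad R_n\preceq\kappa^2I,\qquad I\preceq R_{n+1}\preceq\Rhat_{n+1}\preceq\kappa^2I.
\end{equation}
Then \eqref{sys:PKF} gives $\psi_{n+1}=F_n\psi_n+G_n\omega_{n+1}$, where $\omega_{n+1}$ is standard Gaussian given $\F^o_n$, the matrices $F_n,G_n$ depend only on the coefficients and $C_{n+1}$, and
\[
\|F_n\|\le1-\frac1{8\kappa^2},\qquad\|G_n\|\le\frac{\sqrt\epsilon}{8\kappa^2}.
\]
\end{lem}
\begin{proof}
We drop the indices of $A_n,H_n,S_n,K_{n+1},C_{n+1},R_{n+1}$ and $\Rhat_{n+1}$. Let $\widetilde K=CH^T\sigma_n^{-1}$, and let $\omega_{n+1}=S^{-1/2}(Y_{n+1}-H\hat m_{n+1})$ be the normalized innovation. Subtracting \eqref{sys:optimal} from \eqref{sys:PKF} gives the recursion with
\[
G_n=R^{-1/2}(\widetilde K-K)S^{1/2},\qquad F_n=\Big[R^{-1/2}(I-KH)\Rhat^{1/2}-G_nS^{-1/2}H\Rhat^{1/2}\Big]\Rhat^{-1/2}AR_n^{1/2}.
\]
Since $K=RH^T\sigma_n^{-1}$, we have $G_n=[R^{-1/2}(C-R)R^{-1/2}]R^{-1/2}KS^{1/2}$. Also $KSK^T\preceq\Rhat\preceq\kappa^2R$. Hence $\|G_n\|\le\eta\kappa$, which is the stated bound.

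Next, $(I-KH)\Rhat(I-KH)^T\preceq R$ and $H\Rhat H^T\preceq S$, so the bracket in $F_n$ has norm at most $1+\|G_n\|$. By \eqref{eqn:local}, $AR_nA^T\preceq\kappa^2\Sigma_n$. This gives $AR_nA^T\preceq\frac{\kappa^2}{1+\kappa^2}\Rhat$, so the last factor of $F_n$ has norm at most $1-1/(4\kappa^2)$. The bound on $F_n$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By \eqref{eqn:cheb}, $(1-\eta)\Gamma_n\preceq\phi(\J_n)\preceq(1+\eta)\Gamma_n$. The last diagonal block gives 1).

The diagonal block of $\J_{n+1}\preceq I$ at time $n$ dominates $A_n^T\Sigma_n^{-1}A_n$. The matrices $R_n$ and $\Rhat_{n+1}$ are diagonal blocks of $\Ghat_{n+1}$, and $R_{n+1}$ is one of $\Gamma_{n+1}$. So \eqref{eqn:local} holds and Lemma \ref{lem:step} applies. Its bound on $F_n$ gives 4). We have $\psi_0=0$ and
\begin{equation}\label{eqn:induct}
\epsilon\Big(1-\frac1{8\kappa^2}\Big)^2+\frac{\epsilon}{64\kappa^4}\le\epsilon.
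\end{equation}
Induction then gives $\E|\psi_n|^2\le\epsilon d$. For exogenous coefficients, $F_n$ and $G_n$ are $\F^c$ measurable, and the same induction gives $\E_{\F^c}\psi_n\otimes\psi_n\preceq\epsilon I$. Claims 2) and 3) now follow from
\begin{equation}\label{eqn:pyth}
\E_{\F^o_n}\,e_n\otimes e_n=R_n+(\mu_n-m_n)\otimes(\mu_n-m_n).\qedhere
\end{equation}
\end{proof}

\begin{rem}
If $A_n,H_n,\Sigma_n^{-1},\sigma_n^{-1}$ have $O(d)$ nonzero entries, a cycle of PKF takes $O(w^2d)$ arithmetic operations. The two-scale filter RKF of \cite{MT16} takes $O(d^2+dp^2+dq^2)$, with $p$ large scale variables and $q$ observations.
\end{rem}

\section{Optimality of the cost}\label{sec:lower}
This section proves Theorem \ref{thm:main} b). We first show that a certain linear system remains hard after a constant fraction of its matrix has been inspected. We then place an independent copy of it at every time step of \eqref{sys:random}.

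\subsection{Earlier runs do not help}
A \emph{query} to a matrix $W$ is a product with $W$ or $W^*$.

\begin{lem}\label{lem:resolvent}
Let $k\ge160$, $\rho=1-1/k$, and let $t$ be an integer with $1\le t\le\sqrt D/500$. Let $W$ be Haar distributed on the unitary group $U(D)$, and let $g\in\C^D$ be an independent standard Gaussian vector. Consider a procedure with side information independent of $(W,g)$. In a first phase it queries $W$ without knowing $g$. In a second phase it receives $g$, makes more queries, and returns $\hat x$. Suppose that, with probability at least $1/2$, it makes at most $D/4$ queries in the first phase and at most $t$ in the second. Then
\[
\E\big|\hat x-(I-\rho W)^{-1}g\big|^2\ge\frac D{300}\,e^{-80t/k}.
\]
\end{lem}
\begin{proof}
Cut the procedure off when it exceeds a budget. Add arbitrary queries, so that there are exactly $s=\lfloor D/4\rfloor$ in the first phase and $t$ in the second. By linearity, we may assume that query $i$ reveals a pair $Wa_i=b_i$, where the $a_i$ are orthonormal. One vector of the pair is chosen and the other is the answer. Define
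\[
W_i=\sum_{l\le i}b_la_l^*,\quad P_i=I-W_i^*W_i,\quad P_i'=I-W_iW_i^*,\quad Z_i=(I-\rho W_i)^{-1},\quad r_i=P_iZ_ig.
\]
The projections $P_i,P_i'$ have rank $D_i=D-i\ge D/2$, and all singular values of $Z_i$ are at least $1/2$. Let $\E_i$ denote expectation given the side information, $g$, and the first $i$ pairs. By Lemma \ref{lem:condition}, $\widetilde W=W-W_i$ is then a Haar distributed isometry from the range of $P_i$ onto the range of $P_i'$.

\emph{Step 1: the residual $r_i$ bounds the error from below.} The conditional law of $\widetilde W$ is invariant under multiplication by $\lambda\in\C$ with $|\lambda|=1$. The function
\[
\lambda\mapsto(I-\rho W_i-\lambda\rho\widetilde W)^{-1}=Z_i+\lambda\rho Z_i\widetilde WZ_i+\cdots
\]
is holomorphic near the closed unit disc. Averaging over the circle gives
\begin{equation}\label{eqn:mart}
\E_i(I-\rho W)^{-1}=Z_i.
\end{equation}
For any $x$ known after $i$ queries, Parseval's identity on the circle gives
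\begin{equation}\label{eqn:bayes}
\E_i\big|x-(I-\rho W)^{-1}g\big|^2\ge\E_i|\rho Z_i\widetilde Wr_i|^2\ge\tfrac14\rho^2|r_i|^2.
\end{equation}

\emph{Step 2: a martingale.} By \eqref{eqn:mart}, $M_i=\tr(Z_i+Z_i^*-I)$ is a martingale with $M_0=D$. Moreover,
\begin{equation}\label{eqn:trace}
M_i=\tr Z_i(I-\rho^2W_iW_i^*)Z_i^*\ge\tr Z_iP_i'Z_i^*\ge0.
\end{equation}
Doob's inequality gives $\max_iM_i\le10D$ with probability at least $0.9$.

\emph{Step 3: the effect of one query.} Let $b$ be a unit vector in the range of $P_i'$, and let $x=Z_ib$. The two terms of $x=b+\rho W_ix$ are orthogonal, so $|x|^2=1+\rho^2(|x|^2-|P_ix|^2)$. Hence $|x|\ge1$, and
\begin{equation}\label{eqn:loss}
\ell(b):=1-\rho^2|P_iZ_ib|^2=(1-\rho^2)|Z_ib|^2\in[1-\rho^2,1],\qquad|P_iZ_ib|\le1.
\end{equation}
Now let $(a,b)=(a_{i+1},b_{i+1})$. The bounds below are homogeneous in $r_i$, and $r_i=0$ is trivial, so take $|r_i|=1$. Put
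\[
y=P_iZ_ib,\qquad\beta=a^*r_i,\qquad\theta=a^*y,\qquad\theta'=(r_i-\beta a)^*y.
\]
The Sherman--Morrison formula for $Z_{i+1}$ gives
\[
r_{i+1}=(r_i-\beta a)+\gamma\beta(y-\theta a),\qquad\gamma=\frac\rho{1-\rho\theta}.
\]
If $|\theta|\le1/2$, then $|\gamma|\le2$ and $|\gamma|^2\ge\rho^2(1-2|\theta|)$. Therefore
\begin{align}
|r_{i+1}|^2&\ge1-|\beta|^2+\rho^2(1-2|\theta|)|\beta|^2(|y|^2-|\theta|^2)-4|\beta\theta'|\notag\\
&\ge1-|\beta|^2\ell(b)-3|\theta|-4|\beta\theta'|.\label{eqn:onequery}
\end{align}
If $|\theta|>1/2$, the last expression is negative, so \eqref{eqn:onequery} always holds.

For a query to $W$, the vector $a$ is known and $b$ is uniform on the unit sphere in the range of $P_i'$. By \eqref{eqn:loss}, $\E_i|\theta|^2$ and $\E_i|\theta'|^2$ are at most $1/D_i$. The variable $\ell(b)$ is a Hermitian form $b^*Bb$ with $0\preceq B\preceq I$. Its variance is thus at most $\tr B^2/(D_i(D_i+1))\le1/D_i$. By \eqref{eqn:trace} and \eqref{eqn:loss}, its mean is at most $(1-\rho^2)M_i/D_i\le4M_i/(kD)$. In this case set $h_i=|\ell(b)-\E_i\ell(b)|+3|\theta|+4|\theta'|$.

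For a query to $W^*$, the vector $b$ is known and $a$ is uniform on the unit sphere in the range of $P_i$. Then $\E_i|\beta|^2$ and $\E_i|\theta|^2$ are at most $1/D_i$, and we set $h_i=5|\beta|+3|\theta|$.

In both cases we have shown that
\begin{equation}\label{eqn:decay}
|r_{i+1}|^2\ge\Big(1-\frac{4M_i}{kD}-h_i\Big)|r_i|^2,\qquad\E_ih_i\le\frac8{\sqrt{D_i}}\le\frac{12}{\sqrt D}.
\end{equation}

\emph{Step 4: conclusion.} The matrix $P_sZ_s$ is independent of $g$ and has $D_s$ singular values at least $1/2$. By \eqref{eqn:chi}, $|r_s|^2\ge D/8$ with probability at least $0.9$. By Markov's inequality and $t\le\sqrt D/500$, we have $\sum_{i=s}^{s+t-1}h_i\le1/4$ with probability at least $0.9$. Suppose these two events and the event of Step 2 occur. Then $4M_i/(kD)\le40/k\le1/4$. Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$ in \eqref{eqn:decay}, we find
\[
|r_{s+t}|^2\ge\tfrac18De^{-1/2}e^{-80t/k}.
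\]
With probability at least $0.2$, this inequality holds and the procedure was not cut off. That event is determined after $s+t$ queries, and on it so is $\hat x$. Apply \eqref{eqn:bayes} on this event, and note that $0.2\rho^2e^{-1/2}/32\ge1/300$.
\end{proof}

\subsection{A system with a linear solve at every lag}\label{sec:hard}
Let $\kappa\ge\kappa_0=2880$ and $\epsilon\le\kappa^{-16}$. Set
\[
k=\kappa/18,\qquad\rho=1-1/k,\qquad D=\lfloor d/6\rfloor,\qquad h=\epsilon^{1/6}/k.
\]
Given unitary matrices $W_n$, let $X_n=(u_n,v_n,z_n)\in(\C^D)^3$ follow
\begin{equation}\label{sys:hard}
\begin{gathered}
u_{n+1}=\xi^u_{n+1},\qquad v_{n+1}=(I-W_n)u_n+\xi^v_{n+1},\qquad z_{n+1}=\rho z_n+k^{-1}u_n+\xi^z_{n+1},\\
Y_n=(v_n+\zeta^v_n,\ hz_n+\zeta^z_n).
\end{gathered}
\end{equation}
The noise $\xi^u_n$ has covariance $2\rho k^2I$, the other noises are standard, and $X_0$ has the law of $\xi_1$. The remaining $d-6D$ coordinates are unobserved standard white noise. A run of $A_j$ or $A_j^T$ can be simulated with one query to $W_j$.

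We check Assumption \ref{aspt:kappa}. We have $\|A_n\|\le3$, $\|H_n\|\le1$ and $R_0,\Sigma_n\succeq I$, so \eqref{eqn:hessian} gives $\J_n\preceq17I$. The linear maps from the standardized noises to the trajectories of $u$, $v$ and $z$ have norms at most $\sqrt2k$, $3k$ and $(1+\sqrt2)k$. So the prior covariance of the trajectory, which dominates $\Ghat_n$, is at most $18k^2I$. Since $17\cdot18k^2\le\kappa^2$, the assumption holds with $\Lambda=I/17$ for every choice of the $W_n$.

Next we compute the block $R_n^{zz}$ of $R_n$. Let $\Gamma_n^\circ$ be the trajectory covariance when $h=0$. In that case $u_0,\ldots,u_{n-1}$ are conditionally independent, and $u_j$ has covariance
\begin{equation}\label{eqn:Psi}
\Psi_j=\Big[\frac{I}{2\rho k^2}+\frac12(I-W_j)^*(I-W_j)\Big]^{-1}=2\rho(I-\rho W_j^*)^{-1}(I-\rho W_j)^{-1}.
\end{equation}
The inverses of $\Gamma_n$ and $\Gamma_n^\circ$ differ by $h^2$ times a projection. Hence $\|\Gamma_n-\Gamma_n^\circ\|\le h^2(18k^2)^2$. It follows that, for a scalar $c_n$ that does not depend on the $W_j$,
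\begin{equation}\label{eqn:Rzz}
\Big\|R_n^{zz}-c_nI-k^{-2}\sum_{j=0}^{n-1}\rho^{2(n-1-j)}\Psi_j\Big\|\le324h^2k^4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
Let
\[
L=\Big\lfloor\min\Big\{\frac{k\log(1/\epsilon)}{528},\ \frac{\sqrt D}{500}\Big\}\Big\rfloor.
\]
If $L=0$, the claim follows from $N^*\ge1$ when $c$ is small. Otherwise it suffices to show that no $\epsilon$-optimal filter has cost $N\le L^2/100$. Suppose that one does, and apply it to \eqref{sys:hard} with independent Haar distributed $W_j$.

\emph{Step 1: a model that receives few runs.} Choose $T$ so large that $NT+N_0\le2N(T-L)$. Let $N_{n,j}$ be the number of runs of $A_j$ and $A_j^T$ in cycle $n$, and let $N_j'=\sum_{n\le T}N_{n,j}$. Consider the $L(T-L)$ pairs with $0\le j<T-L$ and $j<n\le j+L$. The sum of $LN_{n,j}+N_j'$ over these pairs is at most $2L(NT+N_0)$. So one pair has $\E(LN_{n,j}+N_j')\le4N$. We fix this pair, for which
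\begin{equation}\label{eqn:few}
\E N_{n,j}\le L/25,\qquad\E N_j'\le L^2/25.
\end{equation}

\emph{Step 2: the filter as a linear solver.} We apply Lemma \ref{lem:resolvent} with $W=W_j$, $g=\zeta_n^z$ and $t=L$. The side information consists of $X_0$, all other noises, the $W_i$ with $i\ne j$, and the random seed of the filter.

In the first phase, query $W_ju_j$. The observations depend on $W_j$ only through this vector, so we can now simulate the first $n-1$ cycles. In the second phase, simulate cycle $n$ twice from the same memory state, once with $\zeta_n^z=g$ and once with $\zeta^z_n=-g$. Let $\mu^\pm$ be the two outputs, and let $m^\pm$ be the corresponding Kalman means. Each simulation has the law of the true experiment. By \eqref{eqn:pyth}, $\epsilon$-optimality, and $d\le7D$,
\[
\E|\mu^\pm-m^\pm|^2\le\epsilon\,\E\tr R_n\le126\,\epsilon k^2D.
\]
Since $K_n=R_nH_{n-1}^T$, the $z$ component of $m^+-m^-$ equals $2hR_n^{zz}g$. So the $z$ component of $(\mu^+-\mu^-)/(2h)$ approximates $R_n^{zz}g$ with $L^2$ error at most $12k\sqrt{\epsilon D}/h$.

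All terms of the sum in \eqref{eqn:Rzz} with index other than $j$ are known. Subtracting them and $c_ng$, we obtain $k^{-2}\rho^{2(n-1-j)}\Psi_jg$ with $L^2$ error at most
\[
12k\sqrt{\epsilon D}/h+324h^2k^4\sqrt{2D}\le500k^2\epsilon^{1/3}\sqrt D.
\]
Multiply by $k^2\rho^{-2(n-1-j)}\le k^2e^{4L/k}$. Then apply $(I-\rho W_j^*)/(2\rho)$, which takes one more query and has norm at most $2$. By \eqref{eqn:Psi}, the result $\hat x$ satisfies
\begin{equation}\label{eqn:solver}
\E\big|\hat x-(I-\rho W_j)^{-1}g\big|^2\le10^6k^8e^{8L/k}\epsilon^{2/3}D.
\end{equation}

\emph{Step 3: the contradiction.} By \eqref{eqn:few} and Markov's inequality, the second phase exceeds $L$ queries with probability at most $2/25$. The first phase takes at most $1+N_j'$ queries. Since $L^2\le D/500^2$, this exceeds $D/4$ with probability less than $1/100$. So Lemma \ref{lem:resolvent} applies. Comparing it with \eqref{eqn:solver}, and using $k^8\le18^{-8}\epsilon^{-1/2}$, we get
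\[
e^{-88L/k}\le3\cdot10^8\cdot18^{-8}\epsilon^{1/6}<\epsilon^{1/6}.
\]
This contradicts $L\le k\log(1/\epsilon)/528$.
\end{proof}

\section{Information barriers}\label{sec:barrier}
PKF uses two resources that ensemble filters do without: past models and the adjoint. We now remove them one at a time. In each case the obstruction is more severe than in Section \ref{sec:lower}, because even an error of the right order becomes unattainable at a dimension free cost.

\subsection{Sequential filters}
The part of the signal outside the span of the forward runs is sent in a new random direction. The next cycle can learn only a limited number of its coordinates. If the dynamics is unstable enough, what remains grows from one cycle to the next.

\begin{theorem}\label{thm:sequential}
For every $0<\delta<1$ there are $\kappa$ and $d_0$ with the following property. For each $d\ge d_0$ there is a system with exogenous coefficients that satisfies Assumption \ref{aspt:kappa}, on which every sequential filter with at most $N_f$ forward and $N_a$ adjoint runs in each cycle, where $N_f+N_a\le(1-\delta)d$, satisfies
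\[
|e_n|\ge2^n\quad\text{for all large }n,\text{ almost surely.}
\]
\end{theorem}
\begin{proof}
Let $\alpha=8/\sqrt\delta$ and $q=\lfloor\delta d/4\rfloor$. Let $H$ select the first $q$ coordinates, let $B_n=0$, and let $X_0$ and all noises be standard Gaussian. We start with $A_n=\alpha G_n/\sqrt d$, where the $G_n$ are independent standard Gaussian matrices. We will prove that
\begin{equation}\label{eqn:negative}
\E|e_n|^{-2}\le16^{-n},\qquad n\ge1.
\end{equation}
These matrices are unbounded, so we correct the law afterwards. We may assume that the filter observes its limits on runs for all inputs.

Split $G_n$ into its first $q$ rows $G_n^o$ and its remaining rows $G_n^u$. Let $\mathcal T_n$ be generated by the seed of the filter, all noises $\xi_i,\zeta_i$, all the $G_i^o$, the states $X_0,\ldots,X_n$, and the runs of the first $n+1$ cycles. Let $V_n$ be the span of the vectors on which $A_n$ is run forward, and let $s_n=\operatorname{dist}(X_n,V_n)$.

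The observation $Y_{n+1}$ involves $G_n$ only through $G_n^o$. So the information about $G_n^u$ in $\mathcal T_n$ consists of the runs of cycle $n+1$. By Lemma \ref{lem:condition},
\[
X_{n+1}=x_n+\frac{\alpha s_n}{\sqrt d}\,g.
\]
Here $x_n$ is $\mathcal T_n$ measurable, and given $\mathcal T_n$, the vector $g$ is standard Gaussian on a known subspace $E$ of dimension at least $d-q-N_a$.

Condition further on $G_{n+1}^u$, which is independent of $\mathcal T_n$ and $g$, and on $G_{n+1}^og$. This determines $Y_{n+2}$. Because the filter is sequential, it also determines all runs in cycle $n+2$, and hence $V_{n+1}$. The projection of $g$ onto $E\cap\ker G^o_{n+1}$ is still standard Gaussian. So is its projection onto
\[
E'=E\cap\ker G_{n+1}^o\cap V_{n+1}^\perp,\qquad\dim E'\ge d-2q-N_f-N_a\ge\delta d/2.
\]
Now $s_{n+1}$ is at least the norm of the projection of $X_{n+1}$ onto $E'$. A standard Gaussian vector $g'\in\reals^\nu$ satisfies $\E|x+g'|^{-2}\le\E|g'|^{-2}=1/(\nu-2)$ for every $x$. Thus for $d\ge8/\delta$,
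\[
\E(s_{n+1}^{-2}\mid\mathcal T_n)\le\frac{d}{\alpha^2(\delta d/2-2)}\,s_n^{-2}\le\frac1{16}s_n^{-2}.
\]
The same argument with $g=X_0$ gives $\E s_0^{-2}\le1$. In particular all $s_n$ are positive almost surely. Since $\mu_{n+1}$ is $\mathcal T_n$ measurable, projecting $e_{n+1}$ onto $E$ gives $\E(|e_{n+1}|^{-2}\mid\mathcal T_n)\le s_n^{-2}/16$. This proves \eqref{eqn:negative}.

Lemma \ref{lem:good} provides a block length $\ell$ and an event for $(A_0,\ldots,A_{\ell-1})$ of probability at least $1/2$. Condition each of the consecutive blocks of length $\ell$ on this event. By that lemma and Proposition \ref{prop:kappa}, the new system satisfies Assumption \ref{aspt:kappa} with $\kappa$ depending only on $\delta$. The law of $(A_0,\ldots,A_{n-1})$ has density at most $2^n$ with respect to the old one. So now $\E|e_n|^{-2}\le8^{-n}$, and $\Prob(|e_n|<2^n)\le2^{-n}$. The Borel--Cantelli lemma completes the proof.
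\end{proof}

\begin{rem}
The factor $1-\delta$ cannot be replaced by $1$, since the Kalman filter is sequential with $N_f=d$ and $N_a=0$. We can also build the example in dimension $p$ and append any number of white noise coordinates. This gives a dynamically decoupled two-scale system in the sense of \cite{MT16}, with at most $p$ unstable directions. On it, $p$ runs per cycle give the optimal filter, and with $(1-\delta)p$ runs every sequential filter diverges.
\end{rem}

\subsection{Adjoint free filters}
We now allow past models to be rerun at will. The proof reduces to the fact that $O^Tx$ is hard to compute from products with a random orthogonal matrix $O$, which is the mechanism behind the one-sided bound of \cite{DEM26}.

\begin{theorem}\label{thm:adjoint}
There is an absolute constant $\kappa$ with the following property. For each $d\ge128$ there is a system with exogenous coefficients that satisfies Assumption \ref{aspt:kappa} and $\tr R_n\le6d$, on which every adjoint free filter of cost $N$ satisfies
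\[
\limsup_{n\to\infty}\E|e_n|^2\ge\frac d{200}\,2^{d/(18N)}.
\]
\end{theorem}
\begin{proof}
Let $D=\lfloor d/2\rfloor$, and let the $U_n$ be independent and Haar distributed on $O(D)$. Consider
\[
u_{n+1}=2u_n+\xi^u_{n+1},\qquad v_{n+1}=U_nu_n+\xi^v_{n+1},\qquad Y_n=v_n+\zeta_n,
\]
with standard Gaussian noises and initial state. Add one white noise coordinate if $d$ is odd. The estimators $2U_n^TY_{n+1}$ of $u_{n+1}$ and $Y_{n+1}$ of $v_{n+1}$ have error covariances $9I$ and $I$. So $\|R_n\|\le10$ and $\tr R_n\le6d$, and Proposition \ref{prop:kappa} gives an absolute $\kappa$.

Let $\ell=\lfloor D/(12N)\rfloor$. Since $D\ge d/3$, it suffices to show that $\E|e_n|^2\ge4^\ell D/16$ for infinitely many $n$. For $\ell=0$ this holds because $\xi_n^u$ is independent of $\mu_n$.

Let $\ell\ge1$, and divide time into intervals $[i\ell,(i+1)\ell)$. Let $\tau_i$ count the runs, in the first $(i+1)\ell$ cycles, of the $A_j$ with $j$ in the $i$-th interval. By the definition of cost, $\E\tau_i\le2N\ell$ for infinitely many $i\ge1$. Fix such an $i$, and set $n=(i+1)\ell$ and $g=\xi^u_{i\ell}$. For $j\ge i\ell$ we have $u_j=c_j+2^{j-i\ell}g$, where $c_j$ depends only on $X_0$ and the other noises.

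We realize the joint law of $g$ and the $U_j$ in this interval as
\[
g=O^Tg',\qquad U_j=U_j'O,
\]
where $g'$ is standard Gaussian, $O$ and the $U_j'$ are Haar distributed, and all are independent. Treat every underlying random variable except $O$ as side information. Then $U_jg=U_j'g'$ is known. The observations up to time $n$ can be generated from the $\ell$ products $Oc_j$. Each run counted by $\tau_i$ takes one more product with $O$, and no product with $O^T$ is needed. The expected number of products is at most $3N\ell\le D/4$. So with probability at least $1/2$ there are at most $D/2$ of them.

As before, cut off and pad so that there are exactly $\lfloor D/2\rfloor$ products, with orthonormal inputs. By Lemma \ref{lem:condition}, each answer is uniform on the unit sphere orthogonal to the earlier answers, whatever the side information. Let $\Pi$ project onto the orthogonal complement of all answers. Then $\Pi$ is independent of $g'$, and \eqref{eqn:chi} gives $|\Pi g'|^2\ge D/4$ with probability at least $3/4$.

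Given the side information and the answers, $g$ is a known vector plus $O^T\Pi g'$. The latter has mean zero and norm $|\Pi g'|$. With probability at least $1/4$, no cutoff occurred and $|\Pi g'|^2\ge D/4$. On this event $\mu_n$ is known, so $u_n=c_n+2^\ell g$ gives $\E|e_n|^2\ge4^\ell D/16$.
\end{proof}

\section{Applications and examples}\label{sec:example}
This section relates Assumption \ref{aspt:kappa} to the usual criteria for Kalman filters, and adapts PKF to the settings considered in \cite{MT16}.

\subsection{Bounded Kalman covariance}
\begin{proposition}\label{prop:kappa}
Suppose that for all $n$,
\[
\|A_n\|\le M,\qquad\|\sigma_n^{-1/2}H_n\|\le M,\qquad\Sigma_n\succeq I,\qquad\Rhat_{n+1}\preceq\tau I,\qquad I\preceq R_0\preceq\tau I.
\]
Then Assumption \ref{aspt:kappa} holds with $\Lambda=I/(2(1+M)^2)$ and $\kappa=3(1+M)\tau$.
\end{proposition}
\begin{proof}
By \eqref{eqn:hessian}, $\J_n\preceq((1+M)^2+M^2)I$, which gives the lower bound. For the upper bound we show $\|\Gamma_n\|\le4\tau^2$. The same bound then holds for $\Ghat_n$, by replacing $H_{n-1}$ with $0$.

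The smoothing recursion \cite{RTS65} states that $[\Gamma_n]_{j,k}=R_jA_j^T\Rhat_{j+1}^{-1}[\Gamma_n]_{j+1,k}$ for $j<k\le n$. We have $R_{j+1}\preceq\Rhat_{j+1}$ and $A_jR_jA_j^T=\Rhat_{j+1}-\Sigma_j\preceq(1-1/\tau)\Rhat_{j+1}$. Therefore
\[
\|R_j^{-1/2}[\Gamma_n]_{j,k}\|\le\sqrt{1-1/\tau}\,\|R_{j+1}^{-1/2}[\Gamma_n]_{j+1,k}\|.
\]
Together with $[\Gamma_n]_{k,k}\preceq R_k\preceq\tau I$, this gives $\|[\Gamma_n]_{j,k}\|\le\tau(1-\frac1{2\tau})^{|j-k|}$. Summing along a block row yields $\|\Gamma_n\|\le4\tau^2$.
\end{proof}

\subsection{Intermittent coefficients}
Bursts of instability and gaps in the observations can last arbitrarily long, and then no uniform $\kappa$ exists. PKF needs only a bound for the recent past. We take $\Lambda=I$.

\begin{theorem}\label{thm:intermittent}
Let the coefficients be exogenous. Suppose that in cycle $n$ the filter is given an $\F^c$ measurable $\kappa_n\ge2$, and let $w_n$ be defined by \eqref{eqn:param} with $\kappa=\kappa_n$. Suppose the submatrices of $\Gamma_n$ and $\Ghat_n$ for the times $\max\{n-w_n,0\},\ldots,n$ lie between $I$ and $\kappa_n^2I$. Then PKF with these parameters makes at most $w_n^2$ runs in cycle $n$, and $\E_{\F^c}e_n\otimes e_n\preceq(1+\epsilon)R_n$ for all $n$.
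\end{theorem}
\begin{proof}
If $n>w_n$, the inverse of the submatrix of $\Gamma_n$ is the Hessian of the problem restarted at time $n-w_n$ with prior covariance $R_{n-w_n}$. It agrees with the corresponding part of $\J_n$ except in its first diagonal block. That block does not enter the last diagonal block of a polynomial of degree $w_n-1$. So claim 1) of Theorem \ref{thm:upper} and \eqref{eqn:local} hold in cycle $n$ with $\kappa=\kappa_n$, by the same proof. The case $n\le w_n$ needs no change. Lemma \ref{lem:step} and \eqref{eqn:induct} apply at each step, and \eqref{eqn:pyth} gives the claim.
\end{proof}

The expected cost of a cycle is therefore $O(\E\,\kappa_n^2\log^2(\kappa_n/\epsilon))$.

\subsection{Two-scale systems}
Suppose $X_n=(X_n^L,X_n^S)$, with $p\ge1$ large scale variables. Often the poor conditioning comes from the large scales alone. Then the dependence on $\kappa$ can be reduced to a power of its logarithm. Unlike the two-scale filters of \cite{MT16}, the resulting filter can be made arbitrarily close to optimal for a fixed splitting.

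\begin{proposition}\label{prop:twoscale}
Let Assumption \ref{aspt:kappa} hold with $\Lambda=I$. Suppose the small scale block of $\J_n$ satisfies $\J_n^{SS}\succeq\kappa_S^{-2}I$ for a known $\kappa_S\geq2$. Then claims 1)--4) of Theorem \ref{thm:upper} hold for a filter with $O(p\kappa_S^3\log^3(\kappa/\epsilon))$ runs per cycle.
\end{proposition}
\begin{proof}
Let $\phi_S$ satisfy \eqref{eqn:cheb} on $[\kappa_S^{-2},1]$ with tolerance $\eta/(4\kappa^2)$. Its degree is $w_S=O(\kappa_S\log(\kappa/\epsilon))$. Let $Q_n=\phi_S(\J_n^{SS})$. Replacing the block $\J_n^{SS}$ by $Q_n^{-1}$ changes $\J_n$ by at most $\eta/(2\kappa^2)$ in norm. Let $C_n$ be the last diagonal block of the inverse of the modified matrix. Since $\J_n\succeq\kappa^{-2}I$, it satisfies 1). Lemma \ref{lem:step} then gives 2)--4) for \eqref{sys:PKF}.

By block elimination, $C_nx$ is obtained from two applications of $Q_n$ and one solve with $\J_n^{LL}-\J_n^{LS}Q_n\J_n^{SL}$. We store this Schur complement, so the solve takes no runs. Since $\J_n$ is block tridiagonal, only its last $O(w_S)$ block columns change in cycle $n$. Each of them takes $O(pw_S^2)$ runs. The two applications of $Q_n$ are needed only on the last $O(w_S)$ times, and take $O(w_S^2)$ runs.
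\end{proof}

For example, suppose $R_0,\Sigma_n\preceq sI$ and the small scale block of $A_n$ has norm at most $1-\gamma$. Then \eqref{eqn:hessian} shows that $\kappa_S=\max\{2,\sqrt s/\gamma\}$ works, whatever the observations and the coupling between the scales.

\subsection{Stochastic turbulence}
In the linearized turbulence model of \cite{MH12,MT16}, $A$ acts on the $k$-th Fourier mode as $e^{-\gamma_kh}$ times a rotation, and $\Sigma$ is a multiple of the identity on each mode. The entries of $\Sigma$ tend to zero at small scales, so we measure the state in the units of $\Sigma$. Start the signal from its equilibrium covariance, and let
\[
\gamma=1-\max_ke^{-\gamma_kh},\qquad s=\sup_n\|\sigma_n^{-1/2}H_n\Sigma^{1/2}\|^2.
\]
The change of variables $x\mapsto\Sigma^{-1/2}x$ leaves $A$ unchanged. In the new variables, $R_0\succeq I$ and $\J_n\preceq(4+s)I$. The prior trajectory is stationary with spectral density at most $\gamma^{-2}$, so $\Ghat_n\preceq\gamma^{-2}I$. Thus Assumption \ref{aspt:kappa} holds with $\Lambda=\Sigma/(4+s)$ and $\kappa=\sqrt{4+s}/\gamma$.

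The cost of PKF therefore depends on the Galerkin truncation, the energy spectrum and the sensor network only through the signal to noise ratio $s$. The observations may be aliased or intermittent, and no cutoff wavenumber has to be chosen.

\section{Conclusion and discussion}
Nearly optimal Kalman filtering does not require a low effective dimension. If the adjoint is available and past models can be rerun, the number of runs per cycle is controlled by an intrinsic condition number. At high accuracy, the least possible number is $\min\{d,\kappa^2\log^2(1/\epsilon)\}$ up to constants, and it is attained either by the Kalman filter or by PKF. If either resource is missing, every filter needs on the order of $d$ runs per cycle, in the worst case, to stay within a constant factor of the optimal error.

Three limitations should be kept in mind.
\begin{itemize}
\item The bounds of Theorem \ref{thm:main} match only for $\epsilon\le\kappa^{-16}$. We have not optimized this exponent. For fixed $\epsilon$, we do not know whether the factor $\kappa^2$ in the upper bound can be reduced. The two barriers are not subject to this restriction.
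\item The lower bounds concern time dependent black box models, and known structure can defeat them. A matrix with a known narrow band is recovered from a few forward runs \cite{CPR74}, after which its adjoint and its reruns are free. The barriers show that the success of small localized ensembles must come from information of this kind or from other special structure.
\item We count runs in exact arithmetic, for conditionally linear models with nondegenerate system noise. Perfect models and nonlinear dynamics are not covered by the upper bounds.
\end{itemize}

\appendix
\section{Conditioning on adaptive queries}
The following facts are standard; see \cite{BM11,BHSW20,DEM26} for closely related statements.

\begin{lem}\label{lem:condition}
Suppose each query is chosen from the earlier answers and from side information independent of the queried matrix. Condition on this information and on the answers to a fixed number of queries.
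\begin{enumerate}[a)]
\item Let $W$ be Haar distributed on $U(D)$ or $O(D)$, and let the queries reveal $Wa_l=b_l$ with orthonormal $a_l$. Then the restriction of $W$ to $\{a_l\}^\perp$ is a Haar distributed isometry onto $\{b_l\}^\perp$.
\item Let $G$ be a standard Gaussian matrix. Let $P$ and $P'$ project onto the orthogonal complements of the inputs to $G$ and $G^T$. Then $G-P'GP$ is known, and $P'GP$ is standard Gaussian on the space of matrices of this form.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the number of queries. Given the past, the next query is fixed.

For a), suppose it is a product with $W$ and has input $a$. The law of the remaining isometry is invariant under the isometries of its domain that fix $a$, and these leave the answer unchanged. So the conditional law given the answer is invariant under them too, which characterizes the Haar measure. A product with $W^*$ is symmetric.

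For b), the new information is the orthogonal projection of a standard Gaussian matrix onto a fixed subspace. The projection onto the complementary subspace is independent of it.
\end{proof}

\section{Detectability of Gaussian dynamics}
\begin{lem}\label{lem:good}
Consider the Gaussian system in the proof of Theorem \ref{thm:sequential}, and let $\ell=\lceil16/\delta\rceil$ and $M=3\alpha$. For large $d$ there is an event for $(A_0,\ldots,A_{\ell-1})$, of probability at least $1/2$, with the following property. If all consecutive blocks of length $\ell$ belong to it, then $\|A_n\|\le M$ and $\|\Rhat_n\|\le C_\delta$ for all $n$, where $C_\delta$ depends only on $\delta$.
\end{lem}
\begin{proof}
Let $\Phi_j=A_{j-1}\cdots A_0$ and $t=M^{-3\ell}/300$. The event is that $\|A_j\|\le M$ for $j<\ell$, and that every unit vector $x$ with $|\Phi_\ell x|\ge1/2$ satisfies $\max_{1\le j\le\ell}|H\Phi_jx|\ge t$.

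We have $\Prob(\|G_j\|>3\sqrt d)\le e^{-d/2}$ by \cite{DS01}. Take a net of the unit sphere with radius $tM^{-\ell}$ and at most $(3M^\ell/t)^d$ points. If the norm bounds hold but the second condition fails, then some point $x$ of the net satisfies
\[
|\Phi_{j-1}x|\ge M^{-\ell}/4\quad\text{and}\quad|H\Phi_jx|\le2t,\qquad j=1,\ldots,\ell.
\]
Fix $x$. Given $A_0,\ldots,A_{j-2}$, the vector $H\Phi_jx$ is $\alpha|\Phi_{j-1}x|/\sqrt d$ times a standard Gaussian vector $g\in\reals^q$. The Chernoff bound gives $\Prob(|g|\le s\sqrt q)\le(\sqrt e\,s)^q$, and $q\ge\delta d/8$ for large $d$. So the $j$-th pair of inequalities has conditional probability at most $(5M^\ell t)^q$. Since $q\ell\ge2d$, the event fails with probability at most
\[
\ell e^{-d/2}+(3M^\ell/t)^d(5M^\ell t)^{2d}=\ell e^{-d/2}+4^{-d}.
\]
This is at most $1/2$ for large $d$.

Let $\mathcal Ox=(H\Phi_1x,\ldots,H\Phi_\ell x)$ and $b=M^\ell/t$. On the event, $|\Phi_\ell x|^2\le|x/2|^2+|b\mathcal Ox|^2$ for all $x$. So the map $(x/2,b\mathcal Ox)\mapsto\Phi_\ell x$ is a contraction on a subspace. Extending it by zero on the orthogonal complement gives $\Phi_\ell=\frac12F+bF'\mathcal O$ with $\|F\|,\|F'\|\le1$. Consider the estimator
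\[
\Phi_\ell m_0+bF'\big((Y_1,\ldots,Y_\ell)-\mathcal Om_0\big)
\]
of $X_\ell$. Its error is $\frac12F(X_0-m_0)$ plus a linear function of the noises of the block. The norm of this function is bounded in terms of $\delta$. The optimality of the Kalman filter gives $\|R_\ell\|\le\frac14\|R_0\|+C'_\delta$. The same holds for each later block, so $\|R_{i\ell}\|$ is bounded uniformly in $i$. Within a block we use $R_n\preceq\Rhat_n$ and $\|\Rhat_{n+1}\|\le M^2\|R_n\|+1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou93} P. Bougerol. Kalman filtering with random coefficients and contractions. \emph{SIAM J. Control Optim.} 31, 1993.
\bibitem{LS01} R. S. Liptser and A. N. Shiryaev. \emph{Statistics of Random Processes II}. Springer, 2001.
\bibitem{MT16} A. J. Majda and X. T. Tong. Rigorous accuracy and robustness analysis for two-scale reduced random Kalman filters in high dimensions. arXiv preprint, June 2016.
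\bibitem{MH12} A. J. Majda and J. Harlim. \emph{Filtering Complex Turbulent Systems}. Cambridge University Press, 2012.
\bibitem{BM14} M. Branicki and A. J. Majda. Quantifying Bayesian filter performance for turbulent dynamical systems through information theory. \emph{Commun. Math. Sci.} 12, 2014.
\bibitem{DNR26} P. Del Moral, B. Nasri and B. R\'emillard. Fluctuations and long-time stability of multivariate ensemble Kalman filters. arXiv:2601.17392, 2026.
\bibitem{MT18} A. J. Majda and X. T. Tong. Performance of ensemble Kalman filters in large dimensions. \emph{Comm. Pure Appl. Math.} 71, 2018.
\bibitem{CSW26} X. Cheng, D. Sanz-Alonso and N. Waniorek. Time-uniform accuracy of ensemble Kalman filters with localization. arXiv:2609.23927, 2026.
\bibitem{Ton18} X. T. Tong. Performance analysis of local ensemble Kalman filter. \emph{J. Nonlinear Sci.} 28, 2018.
\bibitem{BGA17} M. Bocquet, K. S. Gurumoorthy, A. Apte, A. Carrassi, C. Grudzien and C. K. R. T. Jones. Degenerate Kalman filter error covariances and their convergence onto the unstable subspace. \emph{SIAM/ASA J. Uncertain. Quantif.} 5, 2017.
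\bibitem{FLK05} M. Fisher, M. Leutbecher and G. A. Kelly. On the equivalence between Kalman smoothing and weak-constraint four-dimensional variational data assimilation. \emph{Q. J. R. Meteorol. Soc.} 131, 2005.
\bibitem{KLM07} E. Kalnay, H. Li, T. Miyoshi, S.-C. Yang and J. Ballabrera-Poy. 4-D-Var or ensemble Kalman filter? \emph{Tellus A} 59, 2007.
\bibitem{DMS84} S. Demko, W. F. Moss and P. W. Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 1984.
\bibitem{HV13} A. Haber and M. Verhaegen. Moving horizon estimation for large-scale interconnected systems. \emph{IEEE Trans. Automat. Control} 58, 2013.
\bibitem{PWCH24} M. Pf\"ortner, J. Wenger, J. Cockayne and P. Hennig. Computation-aware Kalman filtering and smoothing. arXiv:2405.08971, 2024.
\bibitem{DEM26} M. Derezi\'nski, E. N. Epperly and R. A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.
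\bibitem{NY83} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{BHSW20} M. Braverman, E. Hazan, M. Simchowitz and B. Woodworth. The gradient complexity of linear regression. \emph{Conference on Learning Theory}, 2020.
\bibitem{Sha26} O. Shamir. A simple complexity lower bound for solving $Ax=b$. arXiv:2609.10874, 2026.
\bibitem{HHT26} D. Halikias, M. E. Hochstenbach and A. Townsend. Transpose-free linear algebra. arXiv:2606.01335, 2026.
\bibitem{RTS65} H. E. Rauch, F. Tung and C. T. Striebel. Maximum likelihood estimates of linear dynamic systems. \emph{AIAA J.} 3, 1965.
\bibitem{CPR74} A. R. Curtis, M. J. D. Powell and J. K. Reid. On the estimation of sparse Jacobian matrices. \emph{J. Inst. Math. Appl.} 13, 1974.
\bibitem{BM11} M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.
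\bibitem{DS01} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol. I. North-Holland, 2001.
\end{thebibliography}
\end{document}
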